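\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{inftheorem}{Informal Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nt}{\mathcal{N}^*}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mt}{\bm{\mu}^*}
\newcommand{\St}{\bm{\Sigma}^*}
\newcommand{\hmu}{\hat{\bm{\mu}}}
\newcommand{\hS}{\hat{\bm{\Sigma}}}
\newcommand{\I}{\bm{I}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\ind}[1]{\bm{1}_{#1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
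\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Truncated Statistics with Unknown Truncation\\ via Logistic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of recovering a $d$-dimensional Gaussian from those of
its samples that land in an unknown set $S$. Kontonis, Tzamos and Zampetakis
(FOCS'19) proved that if $S$ has mass at least $\alpha$ and Gaussian surface
area at most $\Gamma$, then a near-isotropic or diagonal Gaussian can be
learned to total variation error $\eps$ with
$d^{\poly(1/\alpha)\Gamma^2/\eps^8}$ samples and time.

We give a short, self-contained proof of this theorem. The estimator is one
penalized logistic regression between the data and samples from a Gaussian
fitted to the data, solved by plain stochastic gradient descent. It has no
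set-learning step, and its analysis needs neither strong convexity nor
projections. The same proof covers every covariance matrix and replaces
$\eps^8$ by $\eps^5$.
\end{abstract}

\section{Introduction}

A sample is called truncated when it is recorded only if it belongs to some
set $S$. How to infer a normal population from such records is an old
question, treated in one dimension by Galton \cite{Gal97}, Pearson
\cite{Pea02} and Fisher \cite{Fis31}. In high dimension, Daskalakis et al.\
\cite{DGTZ18} gave a polynomial time estimator that has oracle access to $S$,
and showed that no estimator can succeed if $S$ is both unknown and arbitrary.

Kontonis, Tzamos and Zampetakis \cite{KTZ19} found that a bound on the
Gaussian surface area of $S$ can take the place of the oracle. Their main
theorem handles near-isotropic Gaussians and, by a further reduction,
spherical and diagonal ones. Lee, Mehrotra and Zampetakis \cite{LMZ24,LMZ26a}
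later reached arbitrary covariances by a different route. Both routes first
learn an approximate description of $S$ and then have to show that a second
estimator tolerates the errors of the first. This paper shows that a single
convex program suffices.

\paragraph{Our Contributions.}
We reprove the main theorem of \cite{KTZ19} (Informal Theorem 2 and Theorem 2
of the arXiv version) in the following stronger form.

\begin{inftheorem}
Let $\Nt$ be a Gaussian on $\R^d$ and let $S$ have mass at least $\alpha$
under $\Nt$. Suppose that $S$ has Gaussian surface area at most $\Gamma$ in
some coordinates, not necessarily known, in which $\Nt$ is near-isotropic.
From $n=d^{\poly(1/\alpha)\Gamma^2/\eps^5}$ truncated samples one can compute,
in time $\poly(n)$, a Gaussian within total variation distance $\eps$ of
$\Nt$.
\end{inftheorem}

Theorem~\ref{thm:main} is the formal statement, and Table~\ref{tab} compares
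it with earlier bounds. It applies, for every covariance, to polynomial
threshold functions of degree $m$ ($\Gamma=O(m)$ \cite{Kan11}), intersections
of $m$ halfspaces ($\Gamma=O(\sqrt{\log m})$ \cite{KOS08}) and convex sets
($\Gamma=O(d^{1/4})$ \cite{Bal93}). We do not revisit the other results of
\cite{KTZ19}, on identifiability, set recovery and lower bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l c c}
\hline
\textbf{Source} & \textbf{Covariance} & \textbf{Samples and Time}\\
\hline\hline
\cite{KTZ19} & near-isotropic or diagonal & $d^{O(\Gamma^2/\eps^8)}$\\
\cite{LMZ24} & arbitrary & $d^{\Gamma^2\poly(1/\eps)}$\\
Theorem~\ref{thm:main} & arbitrary & $d^{O(\Gamma^2/\eps^5)}$\\
\hline\hline
\end{tabular}
\caption{\small Estimation under an unknown set of constant mass and surface
area $\Gamma$.}
\label{tab}
\end{table}

\paragraph{Our techniques and relation to prior work.}
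Let $p$ be the truncated density and $\gamma$ a known Gaussian density. The
function $\log(p/\gamma)$ equals a quadratic $q^*$ on $S$ and $-\infty$
elsewhere, and $q^*$ determines $\Nt$. If a polynomial $u$ approximates the
indicator of the complement of $S$, then for large $L$ the polynomial
\[
  q^*-Lu^2
\]
is a good substitute for $\log(p/\gamma)$. Because the correction is a square,
$\gamma e^{q^*-Lu^2}\le\Nt/\alpha$ everywhere. Every error can therefore be
charged to $\Nt$, even if $u$ is a very poor approximation under $\gamma$.
This suggests fitting a polynomial $f$ to the log-ratio by logistic
regression, while penalizing the distance, on the data, between $f$ and a
quadratic $q$. The pair $(q^*-Lu^2,q^*)$ is nearly optimal
(Lemma~\ref{lem:good}), and every nearly optimal pair has $q\approx q^*$
(Lemma~\ref{lem:decode}). These two lemmas are the core of the proof.

The idea of studying a ratio $p/\gamma$ is due to \cite{KTZ19}. They
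approximate the ratio itself by a polynomial, which calls for a Hermite
analysis of an indicator times a Gaussian likelihood ratio. They insert the
result into a second objective, prove that it is uniformly close to an ideal
objective and strongly convex, and run projected gradient descent. Diagonal
covariances require in addition a search over rescalings, a tournament, and a
comparison of truncated with untruncated total variation distance. In
\cite{LMZ24} the set is learned by a reduction to agnostic learning, with a
third ``bridge'' distribution used in the analysis, and a perturbed likelihood
is then optimized by projected gradient descent; \cite{LMZ26a} replaces the
set-learning phase. None of these steps occurs below. Apart from textbook
material we quote only the inequalities of Carbery--Wright and Pisier--Ledoux,
both of which \cite{KTZ19} also quote.

Several ingredients are borrowed. Logistic regression against synthetic
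samples is the noise-contrastive estimation of Gutmann and Hyv\"arinen
\cite{GH12}, which \cite{RC18} apply to a Gaussian truncated to a known
orthant. Polynomial models for log-densities are classical \cite{BS91} and
were used under known truncation in \cite{DKTZ21}. Starting from the empirical
moments, and using anti-concentration to extrapolate beyond $S$, go back to
\cite{DGTZ18}. The passage from surface area to polynomial approximation is
from \cite{KKMS05,KOS08}, and approximability under $\Nt$ is taken as the
hypothesis in \cite{LMZ24}. Non-negative approximating polynomials are used
for learning from positive examples in \cite{LMZ26a} and are constructed by
squaring in \cite{LMZ26b}. To our knowledge, the penalized objective and its
analysis through $q^*-Lu^2$ are new.

\subsection{Further Related Work}

Diakonikolas et al.\ \cite{DKPZ24} showed that statistical query algorithms
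need complexity $d^{\poly(1/\eps)}$ even at constant surface area. More
structured sets allow time $\poly(d/\eps)$. This is known for boxes and
halfspaces \cite{LMZ24,LSSW26} and, by recent work of V\'ari-Kakas and Wiedmer
\cite{VW26}, for sets whose boundary lies in the zero set of a polynomial of
constant degree. The estimators of \cite{LSSW26,VW26} also avoid learning the
set. They do not imply the theorem considered here, since the boundary of a
set of small surface area need not lie in any such zero set.

\section{Preliminaries}

\noindent\textbf{Notation.}
Vectors and matrices are set in bold, and a distribution is identified with
its density. We write $\N_0=\N(\bm 0,\I)$, and $\PP_k$ for the polynomials on
$\R^d$ of degree at most $k$. Elements of $\PP_2$ are called quadratics. The
letters $C,c$ denote positive universal constants that may change between
occurrences. The logistic loss and its derivative are
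\[
  \ell(t)=\log(1+e^t),\qquad \sigma(t)=\frac1{1+e^{-t}}.
\]
The function $\ell$ is convex, increasing and $1$-Lipschitz, and
\begin{equation}\label{eq:logistic}
  0\le\ell(t)\le e^t,\quad \ell(-t)=-\log\sigma(t),\quad
  \ell(t)=-\log(1-\sigma(t)),\quad
  \tfrac14e^{-|t|}\le\sigma'(t)\le\tfrac14 .
\end{equation}
We use Pinsker's inequality in the form $\KL(P\|Q)\ge2\,\dtv(P,Q)^2$.

\medskip\noindent\textbf{Hermite Polynomials.}
The normalized Hermite polynomials $H_V$, $V\in\mathbb N^d$, form an
orthonormal basis of $L^2(\N_0)$, and those with $|V|\le k$ span $\PP_k$. If
$\z(\x)$ is an affine map that standardizes a Gaussian $\N$, we call the
polynomials $H_V(\z(\x))$ the Hermite basis of $\N$. A \emph{$\rho$-correlated
pair} for $\N(\bm\mu,\bm\Sigma)$ is a jointly Gaussian pair with both
marginals $\N(\bm\mu,\bm\Sigma)$ and cross-covariance $\rho\bm\Sigma$. For
such a pair for $\N_0$ one has $\E[H_V(\x)H_W(\y)]=\rho^{|V|}\ind{V=W}$.
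Mehler's formula gives, for $0<\lambda<1$,
\begin{equation}\label{eq:mehler}
  \sum_V\lambda^{|V|}H_V(\z)^2
  =(1-\lambda^2)^{-d/2}\exp\Big(\frac{\lambda\|\z\|^2}{1+\lambda}\Big).
\end{equation}
See \cite{OD14,Sze67} for these identities.

\begin{definition}[\textsc{Gaussian Surface Area}]
The Gaussian surface area of a Borel set $S\subseteq\R^d$ is
$\Gamma(S)=\liminf_{h\downarrow0}h^{-1}\N_0(\{\x\notin S:\dist(\x,S)\le h\})$.
\end{definition}

\begin{fact}[{Pisier--Ledoux \cite{Pis86,Led94}; see
\cite[Corollary 14]{KOS08}}]\label{fact:PL}
If $S$ is Borel, $\rho\in[0,1]$, and $(\x,\y)$ is a $\rho$-correlated pair for
$\N_0$, then $\Prob[\ind S(\x)\ne\ind S(\y)]\le C\sqrt{1-\rho}\;\Gamma(S)$.
\end{fact}

\begin{fact}[{Carbery--Wright \cite[Theorem 8]{CW01}}]\label{fact:CW}
For every Gaussian $\N$, nonzero quadratic $q$ and $t\ge0$, we have
$\N(|q|\le t)\le C\,(t/\|q\|_{L^2(\N)})^{1/2}$.
\end{fact}

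\subsection{Problem formulation}

The unknowns are a Gaussian $\Nt=\N(\mt,\St)$ with $\St\succ0$ and a Borel set
$S$ of mass $\alpha^*=\Nt(S)$. We are given a lower bound $\alpha\le\alpha^*$,
an accuracy $\eps$, and independent samples from
\[
  p=\ind S\,\Nt/\alpha^*\ \le\ \Nt/\alpha .
\]
We may assume $\alpha,\eps\in(0,1/2]$. We abbreviate
$\|g\|_*=\|g\|_{L^2(\Nt)}$. Running time counts real arithmetic operations,
evaluations of elementary functions, and draws of standard normal variables.

\section{Estimation Algorithm for Bounded Gaussian Surface Area}

The algorithm takes a degree $k\ge1$ and has three stages.

\paragraph{First Stage} Draw $n_0=Cd^2/\alpha^5$ samples. Let $\gamma$ be the
Gaussian with the same mean and covariance as their empirical distribution. It
is nondegenerate almost surely, since $n_0>d$.

\paragraph{Second Stage} Using fresh samples, run stochastic gradient descent
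(Section~\ref{sec:sgd}) on the convex function
\begin{equation}\label{eq:F}
  F(f,q)=\E_p[\ell(-f)]+\E_\gamma[\ell(f)]+\E_p|f-q|,
  \qquad f\in\PP_{2k},\ q\in\PP_2 .
\end{equation}
Let $(\bar f,\bar q)$ be the average of the iterates.

\paragraph{Third Stage} Complete the square and return the Gaussian
$\N(\hmu,\hS)$ whose density is proportional to $\gamma e^{\bar q}$. If there
is none, report failure.

\paragraph{The guarantees of the algorithm}
The following condition is called $(O(\log(1/\alpha)),1/16)$-isotropic
position in \cite{KTZ19}.

\begin{definition}[\textsc{Near-Isotropic Position}]
The Gaussian $\N(\bm\mu,\bm\Sigma)$ is \emph{near-isotropic} if
\[
  \|\bm\mu\|^2+\|\bm\Sigma-\I\|_F^2=O(\log(1/\alpha))
  \qquad\text{and}\qquad
  \tfrac{15}{16}\I\preceq\bm\Sigma\preceq\tfrac{16}{15}\I .
\]
The implied constant is arbitrary but fixed, and factors $\poly(1/\alpha)$ may
depend on it.
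\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\Gamma\ge1$ and $\Nt(S)\ge\alpha$. Suppose that some invertible
affine map $\Phi$ takes $\Nt$ to a near-isotropic Gaussian and satisfies
$\Gamma(\Phi(S))\le\Gamma$. Given only $\alpha,\eps,\Gamma$ and
$n=d^{\poly(1/\alpha)\Gamma^2/\eps^5}$ samples from $p$, the algorithm runs in
time $\poly(n)$ and, with probability at least $99\%$, returns estimates with
\[
  \dtv\big(\N(\hmu,\hS),\N(\mt,\St)\big)\le\eps .
\]
If $\St$ is known to be diagonal or spherical, then $\hS$ can be taken of the
same form.
\end{theorem}

Taking $\Phi$ to be the identity gives Theorem 2 of
\cite{KTZ19}.\footnote{The conventions $d\ge2$ and $\Gamma\ge1$ are needed
there too, as the sample bound would equal $1$ for $d=1$ or $S=\R^d$; the
second is explicit in their Theorem 4. Theorem~\ref{thm:degree} and
Lemma~\ref{lem:approx} use neither.}
Their spherical and diagonal results apply that theorem after an affine change
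of variables, so they use the surface area bound for the image of $S$. This is
our hypothesis, and we do not have to find the change of variables. In
particular, the choice $\Phi(\x)=(\St)^{-1/2}(\x-\mt)$ covers every spherical
Gaussian when $S$ lies in a class of surface area at most $\Gamma$ that is
closed under translations and dilations. Closure under coordinatewise
dilations adds the diagonal Gaussians, and closure under invertible affine
maps adds all others. Some link between the coordinates and $\Nt$ is
unavoidable: if $S$ is a finite union of bounded boxes, moving the whole
instance away from the origin sends $\Gamma(S)$ to zero and makes the problem
no easier.

Surface area serves only to produce an approximating polynomial. For a
sufficiently small universal constant $c$, set
\begin{equation}\label{eq:params}
  \delta=c\,\alpha^{20}\eps^2,\qquad
  L=4\log\frac1{\alpha\delta},\qquad
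  \tau=\frac{\alpha\delta}{L}.
\end{equation}

\begin{theorem}\label{thm:degree}
Let $\Nt$ be any Gaussian with $\Nt(S)\ge\alpha$, and suppose that
$\|u-\ind{S^c}\|_*^2\le\tau$ for some $u\in\PP_k$. Given $\alpha,\eps,k$, the
algorithm returns estimates with the guarantees of Theorem~\ref{thm:main},
using $(d/\alpha)^{O(k)}\eps^{-4}\log^2(1/\eps)$ samples and time.
\end{theorem}

\subsection{Hermite Concentration}

For $\Nt=\N_0$ the next lemma is the argument of \cite{KOS08}. The general
case costs one application of H\"older's inequality.

\begin{lemma}[\textsc{Low Degree Approximation}]\label{lem:approx}
If $\Nt$ is near-isotropic, then for every $k\ge1$ some $u\in\PP_k$ satisfies
$\|u-\ind{S^c}\|_*^2\le\poly(1/\alpha)\,(\Gamma(S)/\sqrt k)^{7/8}$.
\end{lemma}

\begin{proof}
Let $c_V$ be the coefficients of $\ind{S^c}$ in the Hermite basis of $\Nt$,
and let $u$ be the part of degree at most $k$. Put $\rho=1-1/k$. For a
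$\rho$-correlated pair for $\Nt$, since $\rho^k\le1/2$,
\begin{equation}\label{eq:ns}
  \|u-\ind{S^c}\|_*^2=\sum_{|V|>k}c_V^2
  \le2\sum_V(1-\rho^{|V|})c_V^2=\Prob[\ind S(\x)\ne\ind S(\y)].
\end{equation}
With $a=\sqrt{(1+\rho)/2}$ and $b=\sqrt{(1-\rho)/2}$, realize the pair as
\[
  \x=a\bm\xi+b\bm\zeta,\qquad \y=a\bm\xi-b\bm\zeta,\qquad
  (\bm\xi,\bm\zeta)\sim\N(\mt/a,\St)\otimes\N(\bm0,\St).
\]
If instead $(\bm\xi,\bm\zeta)\sim\N_0\otimes\N_0$, the same formulas give a
$\rho$-correlated pair for $\N_0$. Let $r$ be the density of the first law of
$(\bm\xi,\bm\zeta)$ with respect to the second. By H\"older's inequality and
Fact~\ref{fact:PL}, the right side of \eqref{eq:ns} is at most
$(\E_{\N_0\otimes\N_0}r^8)^{1/8}\,(C\,\Gamma(S)/\sqrt k)^{7/8}$.

In an eigenbasis of $\St$, the expectation of $r^8$ is a product of $2d$
Gaussian integrals. A coordinate with mean $m$ and variance
$s\in[\frac{15}{16},\frac{16}{15}]$ contributes
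\[
  s^{-7/2}(8-7s)^{-1/2}\exp\Big(\frac{28m^2}{8-7s}\Big)
  \le\exp\big(C(s-1)^2+Cm^2\big).
\]
Here we used that $8-7s\ge1/2$, and that the logarithm of the prefactor
vanishes at $s=1$ together with its derivative. As $a^2\ge1/2$, the product is
at most $\exp(C\|\St-\I\|_F^2+C\|\mt\|^2)=\poly(1/\alpha)$.
\end{proof}

From here until the proof of Theorem~\ref{thm:main}, the Gaussian $\Nt$ is
arbitrary and $u$ is as in Theorem~\ref{thm:degree}.

\subsection{The Reference Gaussian}

We first record that a quadratic which is small on half of the data is small
under $\Nt$.

\begin{lemma}[\textsc{Extrapolation}]\label{lem:extra}
If $q\in\PP_2$ and $p(|q|\le t)\ge1/2$, then $\|q\|_*\le Ct/\alpha^2$. In
particular, $\|q\|_*\le C\alpha^{-2}\,\E_p|q|$ for every $q\in\PP_2$.
\end{lemma}

\begin{proof}
The hypothesis gives $\Nt(|q|\le t)\ge\alpha/2$, and Fact~\ref{fact:CW} gives
the claim. By Markov's inequality the hypothesis always holds with
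$t=2\E_p|q|$.
\end{proof}

The quadratic that we want to learn is
\begin{equation}\label{eq:qstar}
  q^*=\log\frac{\Nt}{\alpha^*\gamma},
  \qquad\text{for which}\qquad p=\ind S\,\gamma\,e^{q^*}.
\end{equation}

\begin{lemma}[\textsc{First Stage}]\label{lem:ref}
With probability at least $0.995$,
\begin{align}
  |\E_\gamma q-\E_pq|&\le\tfrac12\E_p|q|\quad\text{for all }q\in\PP_2,
  \label{eq:match}\\
  \E_p|q^*|&\le2\log(1/\alpha)+4.\label{eq:overlap}
\end{align}
\end{lemma}

\begin{proof}
For a quadratic $q$, the number $\E_\gamma q$ is the average of $q$ over the
$n_0$ samples. Let $(g_i)$ be an orthonormal basis of $\PP_2$ in $L^2(\Nt)$.
It has $O(d^2)$ elements and $\E_pg_i^2\le1/\alpha$, so
$\sum_i(\E_\gamma g_i-\E_pg_i)^2$ has expectation $O(d^2/(\alpha n_0))$. By
the Markov and Cauchy--Schwarz inequalities, with probability at least $0.995$
every quadratic satisfies
$|\E_\gamma q-\E_pq|\le Cd\,(\alpha n_0)^{-1/2}\|q\|_*$. Lemma~\ref{lem:extra}
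and the choice of $n_0$ give \eqref{eq:match}.

Next, $\E_\gamma q^*=\log(1/\alpha^*)-\KL(\gamma\|\Nt)\le\log(1/\alpha)$ and
$\E_pe^{-q^*}=\gamma(S)\le1$. Using $|t|\le t+2e^{-t}$ and then
\eqref{eq:match}, we get
\[
  \E_p|q^*|\le\E_pq^*+2\le\log(1/\alpha)+\tfrac12\E_p|q^*|+2,
\]
which is \eqref{eq:overlap}.
\end{proof}

In Sections~\ref{sec:objective} and~\ref{sec:sgd} we fix a Gaussian $\gamma$
that satisfies \eqref{eq:match} and \eqref{eq:overlap}.

\subsection{The Objective Function}\label{sec:objective}

We measure $F$ against the logistic loss of the true log-ratio, namely
\[
  F^*=\int_S\big(p\,\ell(-q^*)+\gamma\,\ell(q^*)\big).
\]

\begin{lemma}[\textsc{A Nearly Optimal Pair}]\label{lem:good}
The polynomial $f^\circ=q^*-Lu^2\in\PP_{2k}$ satisfies
$F(f^\circ,q^*)\le F^*+3\delta$.
\end{lemma}

\begin{proof}
On $S$ we use $\ell(-f^\circ)\le\ell(-q^*)+Lu^2$, \
$\ell(f^\circ)\le\ell(q^*)$ and $|f^\circ-q^*|=Lu^2$. Outside $S$ only the
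middle term of \eqref{eq:F} contributes. At every point either $u\ge1/2$ or
$4(u-1)^2\ge1$, so
\[
  \gamma\,\ell(f^\circ)\le\gamma\,e^{f^\circ}
  =\frac{\Nt}{\alpha^*}\,e^{-Lu^2}
  \le\frac{\Nt}{\alpha}\big(e^{-L/4}+4(u-1)^2\big).
\]
Since $p\le\Nt/\alpha$ and $L\ge2$, it follows that
\[
  F(f^\circ,q^*)-F^*
  \le\frac1\alpha\Big(2L\int_Su^2\,\Nt+4\int_{S^c}(u-1)^2\,\Nt+e^{-L/4}\Big)
  \le\frac{2L\tau+e^{-L/4}}{\alpha}=3\delta.\qedhere
\]
\end{proof}

\begin{lemma}[\textsc{Nearly Optimal Pairs Are Accurate}]\label{lem:decode}
For every $(f,q)\in\PP_{2k}\times\PP_2$, the excess $\Delta=F(f,q)-F^*$ is
non-negative. If $\Delta\le c\,\alpha^{16}$, then
$\|q-q^*\|_*\le C\sqrt\Delta/\alpha^{10}$.
\end{lemma}

\begin{proof}
On $S$ we have $p/(p+\gamma)=\sigma(q^*)$ by \eqref{eq:qstar}. Hence, by
\eqref{eq:logistic} and Pinsker's inequality for Bernoulli variables, at every
point of $S$
\begin{align*}
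  p\,\ell(-f)+\gamma\,\ell(f)-p\,\ell(-q^*)-\gamma\,\ell(q^*)
  &=(p+\gamma)\,
  \KL\big(\mathrm{Ber}(\sigma(q^*))\,\|\,\mathrm{Ber}(\sigma(f))\big)\\
  &\ge2p\,\big(\sigma(f)-\sigma(q^*)\big)^2 .
\end{align*}
The contribution of $S^c$ to $F$ is non-negative, so
\[
  \Delta\ge2\,\E_p\big(\sigma(f)-\sigma(q^*)\big)^2+\E_p|f-q|\ge0 .
\]
Now let $\Delta\le c\,\alpha^{16}\le1$. Since $\sigma$ is $\frac14$-Lipschitz,
$\E_p|\sigma(q)-\sigma(q^*)|\le\Delta/4+\sqrt{\Delta/2}\le\sqrt\Delta$. Apply
Markov's inequality to this bound and to \eqref{eq:overlap}. On a set of
$p$-measure at least $1/2$ we have both
\[
  |\sigma(q)-\sigma(q^*)|\le4\sqrt\Delta
  \qquad\text{and}\qquad
  |q^*|\le\Lambda:=8\log(1/\alpha)+16 .
\]
On $[-\Lambda-1,\Lambda+1]$ the derivative of $\sigma$ is at least
$\kappa:=e^{-17}\alpha^8/4$. As $\sigma$ is increasing, the points of this set
satisfy $\kappa\min(1,|q-q^*|)\le4\sqrt\Delta$. For small $c$ we have
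$4\sqrt\Delta<\kappa$, so they satisfy $|q-q^*|\le4\sqrt\Delta/\kappa$.
Lemma~\ref{lem:extra}, applied to $q-q^*$, completes the proof.
\end{proof}

\subsection{Optimization of the Objective Function}\label{sec:sgd}

By Lemma~\ref{lem:decode} we only need a small value of $F$, so the basic
guarantee of gradient descent is enough. It requires crude bounds on the
gradients and on the pair $(f^\circ,q^*)$. Both come from the next lemma.

\begin{lemma}[\textsc{Change of Gaussian}]\label{lem:norms}
There is $M=C\sqrt d/\alpha$ such that, for $j\ge1$ and $g\in\PP_j$,
\[
  \|g\|_{L^4(\gamma)}\le M^j\|g\|_{L^2(\Nt)}
  \qquad\text{and}\qquad
  \|g\|_{L^4(\Nt)}\le M^j\|g\|_{L^2(\gamma)} .
\]
\end{lemma}

\begin{proof}
Let $\N_1,\N_2$ be the two Gaussians in either order, and let $\z(\x)$
standardize $\N_1$. We claim that $\E_{\N_2}\|\z\|^2\le B:=Cd/\alpha^2$, where
$C\ge1$. If $\N_1=\Nt$, then \eqref{eq:match} gives
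$\E_\gamma\|\z\|^2\le\frac32\E_p\|\z\|^2\le3d/(2\alpha)$. If $\N_1=\gamma$,
then \eqref{eq:match} gives $\E_p\|\z\|^2\le2\E_\gamma\|\z\|^2=2d$, and the
claim follows from Lemma~\ref{lem:extra} for the quadratic $\|\z\|^2$.

Put $\lambda=1/(8B)$ and let $\|g\|_{L^2(\N_1)}=1$. By the Cauchy--Schwarz
inequality and \eqref{eq:mehler},
\[
  g^2\le\sum_{|V|\le j}H_V(\z)^2
  \le\lambda^{-j}\sum_V\lambda^{|V|}H_V(\z)^2
  \le2\lambda^{-j}e^{\lambda\|\z\|^2}.
\]
Under $\N_2$, after a rotation, $\z$ has independent normal coordinates. Their
means $m_i$ and variances $s_i$ satisfy $\sum_i(m_i^2+s_i)\le B$. Thus
$4\lambda s_i\le1/2$ and
\[
  \E_{\N_2}e^{2\lambda\|\z\|^2}
  =\prod_i(1-4\lambda s_i)^{-1/2}
  \exp\Big(\frac{2\lambda m_i^2}{1-4\lambda s_i}\Big)
  \le\prod_ie^{4\lambda(s_i+m_i^2)}\le2 .
\]
Therefore $\E_{\N_2}g^4\le8(8B)^{2j}$.
\end{proof}

Represent a pair $(f,q)$ by the vector $\w$ of its coefficients in the Hermite
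basis of $\gamma$, so that
$\|\w\|^2=\|f\|_{L^2(\gamma)}^2+\|q\|_{L^2(\gamma)}^2$. Start from
$\w_1=\bm0$. At step $t$, draw $\x\sim p$ and $\y\sim\gamma$, let $\bm v_t$ be
a subgradient at $\w_t$ of the convex function
\[
  F_t(f,q)=\ell(-f(\x))+\ell(f(\y))+|f(\x)-q(\x)|,
\]
and set $\w_{t+1}=\w_t-\eta\bm v_t$. The pair $(\bar f,\bar q)$ is the average
of $\w_1,\dots,\w_T$.

\begin{lemma}[\textsc{Second Stage}]\label{lem:sgd}
There are $\eta$ and $T=(d/\alpha)^{O(k)}L^2/\delta^2$, depending only on
$d,\alpha,\eps,k$, for which $\E\,F(\bar f,\bar q)\le F^*+4\delta$.
\end{lemma}

\begin{proof}
Let $\w^\circ$ represent $(f^\circ,q^*)$. We have $\|u\|_*\le1+\sqrt\tau\le2$,
and $\|q^*\|_*\le C/\alpha^3$ by \eqref{eq:overlap} and Lemma~\ref{lem:extra}.
Lemma~\ref{lem:norms} gives
\[
  \|\w^\circ\|\le2\|q^*\|_{L^2(\gamma)}+L\|u\|_{L^4(\gamma)}^2
  \le CM^2/\alpha^3+4LM^{2k}=:R .
\]
Let $\bm h$ list the $D\le(d+1)^{2k}$ basis polynomials of degree at most
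$2k$. Each has second moment $1$ under $\gamma$, and at most $M^{4k}/\alpha$
under $p$ by Lemma~\ref{lem:norms}. Since $\ell$ and $|\cdot|$ are
$1$-Lipschitz, $\|\bm v_t\|\le3\|\bm h(\x)\|+\|\bm h(\y)\|$, and so
\[
  \E\|\bm v_t\|^2\le18DM^{4k}/\alpha+2D=:G^2 .
\]
The rest is the usual argument \cite[Chapter 14]{SSBD14}. By convexity,
\[
  F_t(\w_t)-F_t(\w^\circ)\le\langle\bm v_t,\w_t-\w^\circ\rangle
  =\frac{\|\w_t-\w^\circ\|^2-\|\w_{t+1}-\w^\circ\|^2}{2\eta}
  +\frac\eta2\|\bm v_t\|^2 .
\]
The left side has expectation $\E F(\w_t)-F(\w^\circ)$, because the samples of
step $t$ are independent of $\w_t$. Averaging over $t$ and using the convexity
of $F$, we obtain
\[
  \E\,F(\bar f,\bar q)-F(\w^\circ)\le\frac{R^2}{2\eta T}+\frac{\eta G^2}{2}.
\]
This is at most $\delta$ for $\eta=\delta/G^2$ and
$T=\lceil R^2G^2/\delta^2\rceil$. Now apply Lemma~\ref{lem:good}.
\end{proof}

\subsection{Recovering the Mean and Covariance}

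\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Condition on the event of Lemma~\ref{lem:ref}. The excess
$F(\bar f,\bar q)-F^*$ is non-negative by Lemma~\ref{lem:decode} and has mean
at most $4\delta$ by Lemma~\ref{lem:sgd}. It is therefore at most $800\delta$
with probability at least $0.995$. If $c$ in \eqref{eq:params} is small
enough, Lemma~\ref{lem:decode} shows that
\[
  \|\bar q-q^*\|_*\le\eps/3
\]
with overall probability at least $0.99$. Assume that this holds.

Pass to the coordinates $\z=(\St)^{-1/2}(\x-\mt)$, in which $\Nt=\N_0$, and
write $\bar q-q^*=-\frac12\z^T\bm A\z+\bm b^T\z+\text{const}$ with $\bm A$
symmetric. The variance of this quadratic under $\N_0$ is
$\frac12\|\bm A\|_F^2+\|\bm b\|^2\le\eps^2/9$. In particular
$\I+\bm A\succeq\frac12\I$. The function
$\gamma e^{\bar q}=\Nt e^{\bar q-q^*}/\alpha^*$ is thus proportional to a
Gaussian density, whose parameters in these coordinates are
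$\hS=(\I+\bm A)^{-1}$ and $\hmu=\hS\bm b$. Since $\hS-\I=-\hS\bm A$,
\begin{equation}\label{eq:final}
  \|\hmu\|\le2\|\bm b\|\le\eps,\qquad
  \|\hS-\I\|_F\le2\|\bm A\|_F\le\eps .
\end{equation}
By \eqref{eq:final} the eigenvalues $s_i$ of $\hS$ are at least $1/2$, so
$s_i-1-\log s_i\le(s_i-1)^2$. Hence
\[
  \KL\big(\N(\hmu,\hS)\,\|\,\N_0\big)
  =\tfrac12\Big(\|\hmu\|^2+\sum_i(s_i-1-\log s_i)\Big)\le\eps^2,
\]
and Pinsker's inequality gives the total variation bound.

If $\St$ is diagonal or spherical, replace $\hS$, in the original coordinates,
by its diagonal or by $(\tr\hS/d)\I$ respectively. In the coordinates $\z$
this is an orthogonal projection for the Frobenius norm that fixes $\I$, so
the bound $\|\hS-\I\|_F\le\eps$ is preserved.

Finally, the algorithm uses $n_0+T$ samples and spends $\poly(d,D)$ operations
per sample. By \eqref{eq:params}, both totals are
$(d/\alpha)^{O(k)}\eps^{-4}\log^2(1/\eps)$.
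\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:approx} to the images of $\Nt$ and $S$ under $\Phi$, and
compose the resulting polynomial with $\Phi$. This preserves its degree and
its error. The hypothesis of Theorem~\ref{thm:degree} therefore holds as soon
as $k\ge\poly(1/\alpha)\,\Gamma^2\tau^{-16/7}$. Since
$1/\tau\le\poly(1/\alpha)\,\eps^{-2}\log(1/\eps)$ and $32/7<5$, we may take
$k=\lceil\poly(1/\alpha)\,\Gamma^2/\eps^5\rceil$. For $d\ge2$ and
$\Gamma\ge1$, the cost in Theorem~\ref{thm:degree} is then
$d^{\poly(1/\alpha)\Gamma^2/\eps^5}$.
\end{proof}

\end{document}
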